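\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Act}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A CORRECTION AND A SHORT PROOF OF THE CYCLE CHARACTERIZATION
OF THE AUBRY SET FOR WEAKLY COUPLED HAMILTON--JACOBI SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

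\begin{abstract}
We show by an example that the characterization of the Aubry set through
random cycles given by Ibrahim, Siconolfi and Zabad is false as stated. It
becomes true, with the same hypotheses on the system, when their condition
$\tau\gg\eps$ on the duration of the cycles is replaced by $\tau\ge\eps$. We
give a short proof, which also yields all the valid implications of the
original statement.
\end{abstract}

\section{Introduction}

This paper concerns the dynamical meaning of the Aubry set for the weakly
coupled systems
\begin{equation}\label{HJ}\tag{HJ$\alpha$}
H_i(x,Du_i)+\sum_{j=1}^m a_{ij}u_j(x)=\alpha
\quad\hbox{in }\T^N,\qquad i=1,\dots,m .
\end{equation}
The Hamiltonians are continuous, and convex and superlinear in the momentum.
The coupling matrix $A=(a_{ij})$ is such that $-A$ generates an irreducible
Markov chain.

The study of these systems in the spirit of weak KAM theory goes back to
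\cite{CLLN}, \cite{MT}. Solutions exist for a single value $\beta$ of $\alpha$,
called critical. Davini and Zavidovique \cite{DZ} defined the Aubry set $\A$
and proved that it consists of the points where no critical subsolution is
strict. Mitake, Siconolfi, Tran and Yamada \cite{MSTY} then attached to the
system an action functional on random curves, in which the Markov chain
selects the Lagrangian in use.

For a single equation, a point lies in the Aubry set exactly when it is the
base of cycles with arbitrarily small action and duration at least $\eps>0$,
see \cite{FS}. Ibrahim, Siconolfi and Zabad
\cite[Theorems 5.3, 5.4]{ISZ} stated two versions of this result for systems.
The duration becomes a stopping time $\tau$, and they impose $\tau\gg\eps$,
which means that $\tau-\eps$ is a stopping time too. Their result is recalled
in \cite{DSZ}, \cite{SZ}, and we know of no other proof or earlier correction.

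\emph{These two theorems are false as stated, so we cannot prove them in their
literal form.} The condition $\tau\gg\eps$ forces the end of the cycle to be
announced a time $\eps$ in advance. The chain may jump after the announcement,
and arriving on schedule can then have a cost bounded away from zero, even on
$\A$. Proposition \ref{counter} exhibits this, for every $\eps>0$, with two
quadratic Hamiltonians on the circle.

What we prove is the same pair of statements with $\tau\ge\eps$ in place of
$\tau\gg\eps$ and no other change, see Theorems \ref{main1}, \ref{main2}. For
the original class of stopping times, Corollary \ref{original} recovers every
implication that the example does not refute.

The proof consists of two estimates on the least expected cost $V(t,x)$ of
going from $x$ to the base point $y$ in time at least $t$. If $y\notin\A$, we
add a small bump, decaying in time, to a strict subsolution and find
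$V(\eps,y)>V(0,y)$. Conversely, if this inequality holds in some component,
the average of $V$ over $0\le t\le\eps$ is a subsolution with that component
strict at $y$, so $y\notin\A$. In contrast with \cite{ISZ}, the argument needs
no shifts by stopping times, no iteration of cycles, no lower bound on the law
of the chain at time $\tau$, and no description of the values admissible for
subsolutions. Beyond the basic properties of subsolutions, the only result on
systems that it quotes is the PDE criterion of \cite{DZ} mentioned above.

The tools have precedents. The basic inequality between subsolutions and
action is \cite[Theorem 4.1]{MSTY}, and a sub-optimality principle for random
value functions is used in \cite{DSZ}; we prove the versions we need.
Extracting a strict subsolution from the strict growth of the Lax--Oleinik
semigroup is an idea from the scalar theory, see for instance \cite{DS}. The
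random motion in the counterexample is the telegraph process \cite{Kac}.

Section \ref{setting} contains the assumptions and the notation, and Section
\ref{example} the counterexample. The two estimates are proved in Section
\ref{value} and the main results are deduced in Section \ref{results}. The
appendix recalls Dynkin's formula.

\section{Assumptions and preliminary results}\label{setting}

The hypotheses are those of \cite{ISZ}. We take $m\ge2$ and continuous
Hamiltonians $H_i:\T^N\times\R^N\to\R$, convex and superlinear in $p$. The
Lagrangians $L_i(x,q)=\max_p\{p\cdot q-H_i(x,p)\}$ are then continuous, and
$H_i(x,p)=\max_q\{p\cdot q-L_i(x,q)\}$. On the coupling matrix we assume:
\begin{itemize}
\item[(A1)] $a_{ij}\le0$ for $i\ne j$;
\item[(A2)] $A\mathbf 1=0$, where $\mathbf 1$ has all components equal to $1$;
\item[(A3)] for every nonempty $W\subsetneq\{1,\dots,m\}$ there are $i\in W$,
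$j\notin W$ with $a_{ij}<0$.
\end{itemize}

The viscosity subsolutions of \eqref{HJ} are exactly the Lipschitz functions
$\mathbf u$ with $H_i(x,Du_i)+(A\mathbf u)_i\le\alpha$ a.e.\ for all $i$, and
$\beta$ is the least $\alpha$ for which they exist, see \cite{DZ}. We write
$F_\beta(y)$ for the set of values taken at $y$ by critical subsolutions. A
point $y$ is in the Aubry set $\A$ when the maximal critical subsolution taking
a given value of $F_\beta(y)$ at $y$ is a solution.

\begin{definition}
The $i$--th component of a critical subsolution $\mathbf u$ is \emph{locally
strict} at $y$ if $H_i(x,Du_i)+(A\mathbf u)_i\le\beta-\delta$ a.e.\ in $U$, for
some $\delta>0$ and some open neighborhood $U$ of $y$. If this holds for all
$i$, then $\mathbf u$ is called locally strict at $y$.
\end{definition}

\begin{proposition}[{\cite[Theorem 3.13]{DZ}}]\label{criterion}
There is a critical subsolution locally strict at $y$ exactly when
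$y\notin\A$.
\end{proposition}

By a \emph{bump in $U$} we mean a $C^1$ function $\varphi:\T^N\to[0,1]$ with
support in $U$ and $\varphi(y)=1$. The next fact is also due to \cite{DZ}; we
include a proof.

\begin{lemma}\label{one}
If one component of a critical subsolution $\mathbf w$ is locally strict at
$y$, then $y\notin\A$.
\end{lemma}

\begin{proof}
If some component is not locally strict, (A3) gives indices $k,j$ such that
$a_{kj}<0$, and $w_j$ is locally strict while $w_k$ is not. Add $c\varphi$ to
$w_j$, where $\varphi$ is a bump in the neighborhood where $w_j$ is strict. For
small $c>0$ the $j$--th inequality stays strict there, and it is unchanged
elsewhere. For $l\neq j$ the left side of the $l$--th inequality changes by
$c\,a_{lj}\varphi\le0$, and for $l=k$ this makes it strict near $y$. We have
gained a locally strict component. After at most $m-1$ steps Proposition
\ref{criterion} applies.
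\end{proof}

We turn to the random setting of \cite{MSTY}, \cite{ISZ}. On the space of
c\`adl\`ag paths $\omega:[0,+\infty)\to\{1,\dots,m\}$, with its natural
filtration $\F_t$, let $\PP_i$ be the law of the Markov chain with generator
$-A$ started at $i$. For a probability vector $\mathbf a$ put
$\PP_{\mathbf a}=\sum_ia_i\PP_i$. The expectations are $\E_i$,
$\E_{\mathbf a}$, and ``a.s.''\ refers to all the $\PP_i$.

A \emph{control} $\Xi$ is an adapted c\`adl\`ag process in $\R^N$ which is
a.s.\ bounded by a constant on each bounded interval. Given $x\in\T^N$ and a
bounded stopping time $\tau$, we set $X(s)=x+\int_0^s\Xi$ modulo $\Z^N$ and
\[
\Act(x,\tau,\Xi)=\int_0^\tau\big(L_{\omega(s)}(X(s),-\Xi(s))+\beta\big)\,ds .
\]
We write $\Xi\in\K(\tau,y-x)$ if $X(\tau)=y$ a.s. The elements of $\K(\tau,0)$
are the \emph{$\tau$--cycles}. All stopping times below are bounded.

A probability vector $\mathbf a$ is a \emph{characteristic vector} of $\tau$ if
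$\omega(\tau)$ has law $\mathbf a$ under $\PP_{\mathbf a}$. One always exists,
since the stochastic matrix with entries $\PP_i(\omega(\tau)=j)$ has an
invariant probability vector.

\section{Stopping times strongly greater than $\eps$}\label{example}

\begin{definition}[{\cite[Definition 3.5]{ISZ}}]
We write $\tau\gg\eps$ if $\tau-\eps$ is a stopping time, that is, if
$\tau\ge\eps$ a.s.\ and $\{\tau\le t\}\in\F_{t-\eps}$ for all $t\ge\eps$.
\end{definition}

Theorems 5.3 and 5.4 of \cite{ISZ} are Theorems \ref{main1} and \ref{main2}
below with the infima taken over $\tau\gg\eps$. In particular they assert that,
for $y\in\A$ and $\mathbf b\in F_\beta(y)$, both
\begin{equation}\label{claimed}
\E_i\big[\Act(y,\tau,\Xi)-b_i+b_{\omega(\tau)}\big]
\qquad\hbox{and}\qquad \E_{\mathbf a}\,\Act(y,\tau,\Xi)
\end{equation}
have infimum zero over $\tau\gg\eps$, $\tau$--cycles $\Xi$ and characteristic
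vectors $\mathbf a$ of $\tau$.

\begin{proposition}\label{counter}
Let $N=1$, $m=2$, $v_1=1$, $v_2=-1$ and
\[
H_i(x,p)=\frac{p^2}2+v_i\,p,\qquad
A=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Then $\A=\T^1$. However, for every $\eps>0$ there is $\kappa>0$ such that both
quantities in \eqref{claimed} are at least $\kappa$ for all $y$, $i$,
$\mathbf a$, $\mathbf b\in F_\beta(y)$, $\tau\gg\eps$ and $\tau$--cycles $\Xi$.
\end{proposition}

\begin{proof}
Let $\mathbf u$ be a subsolution of \eqref{HJ}. Adding the two inequalities and
integrating over the circle, we get
\[
\frac12\int_{\T^1}\big((u_1')^2+(u_2')^2\big)\,dx\le2\alpha .
\]
So $\alpha\ge0$. If $\alpha=0$, then $u_1,u_2$ are constant, and the two
inequalities give $u_1=u_2$. Hence $\beta=0$ and the critical subsolutions are
the constants $\lambda\mathbf 1$. They are all solutions, so $\A=\T^1$.
Moreover $F_\beta(y)=\R\mathbf 1$, so the terms containing $\mathbf b$ in
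\eqref{claimed} cancel. It remains to bound $\E_i\,\Act(y,\tau,\Xi)$ from
below.

Write $\tau=\sigma+\eps$, with $\sigma$ a stopping time, and put
\[
Y=\int_0^\sigma\Xi(s)\,ds,\qquad Z=\int_\sigma^{\sigma+\eps}v_{\omega(s)}\,ds .
\]
Since $\Xi$ is a $\tau$--cycle,
$\int_\sigma^\tau(\Xi(s)+v_{\omega(s)})\,ds\in Z-Y+\Z$ a.s. As
$L_i(x,q)=\frac12(q-v_i)^2\ge0$, the Cauchy--Schwarz inequality gives
\[
\Act(y,\tau,\Xi)\ge\frac12\int_\sigma^\tau\big(\Xi(s)+v_{\omega(s)}\big)^2ds
\ge\frac1{2\eps}\dist(Z-Y,\Z)^2 .
\]
The variable $Y$ is $\F_\sigma$--measurable. By the strong Markov property at
$\sigma$,
\[
\E_i\,\Act(y,\tau,\Xi)\ge\kappa:=\frac1{2\eps}\,\min_{j=1,2}\ \min_{r\in\R}\
\E_j\Big[\dist\Big(\int_0^\eps v_{\omega(s)}\,ds-r,\ \Z\Big)^2\Big].
\]
The minimum is attained, because the expectation is continuous and periodic in
$r$. With probability $\eps e^{-\eps}$ the chain jumps exactly once in
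$[0,\eps]$. Conditionally on this event the jump time is uniform, so
$\int_0^\eps v_{\omega(s)}\,ds$ is uniform on $(-\eps,\eps)$. The expectation
is therefore positive for all $j$ and $r$, and $\kappa>0$. For instance,
$\eps=1/2$ gives $\kappa\ge e^{-1/2}/24$.
\end{proof}

\begin{rem}
The faulty step in \cite{ISZ} is the second assertion of Proposition 4.1
there. It says that the property $\tau^0\gg\delta$ on $\{\omega(0)=i\}$ passes
to the iterates
$\tau^{j+1}(\omega)=\tau^0(\omega)+\tau^j(\omega(\cdot+\tau^0(\omega)))$. Take
$\tau^0=\delta$ on $\{\omega(0)=i\}$ and $\tau^0=0$ elsewhere. Then
\[
\{\omega(0)=i,\ \tau^1\le\delta\}=\{\omega(0)=i,\ \omega(\delta)\ne i\}
\notin\F_0 .
\]
The iteration halts once a lap ends at an index other than $i$. Thus
$\PP_i(\omega(\tau^j)=i)$ decays geometrically, whereas the proof of
\cite[Lemma 5.2]{ISZ} needs it bounded away from zero. Theorem 5.1 of
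\cite{ISZ}, which rests on that lemma, fails as well. Indeed, in the example
the vector $\mathbf b=(\kappa,0)$ makes the first quantity in \eqref{claimed}
nonnegative for all cycles with $\tau\gg\eps$, although
$\mathbf b\notin F_\beta(y)$.
\end{rem}

\section{The value function}\label{value}

We return to a general system and fix $y\in\T^N$, $\mathbf b\in F_\beta(y)$.
For $t\ge0$ and $x\in\T^N$ we define $V=(V_1,\dots,V_m)$ by
\[
V_i(t,x)=\inf\big\{\E_i\big[\Act(x,\tau,\Xi)+b_{\omega(\tau)}\big]\ \big|\
\tau\ge t,\ \Xi\in\K(\tau,y-x)\big\}.
\]
It is nondecreasing in $t$. The first estimate is from below.

\begin{proposition}\label{lower}
Let $\mathbf u$ be a critical subsolution with $\mathbf u(y)=\mathbf b$. Then
$V_i(t,x)\ge u_i(x)$ for all $i,t,x$. If $\mathbf u$ is locally strict at $y$,
there is $c>0$ with
\[
V_i(t,y)\ge b_i+c\,(1-e^{-t})\qquad\hbox{for all $i$ and all $t\ge0$.}
\]
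\end{proposition}

\begin{proof}
Put $f_j(t,x)=u_j(x)+c\,e^{-t}\varphi(x)$. For the first assertion take $c=0$.
For the second, take a bump $\varphi$ in a neighborhood where $\mathbf u$ is
strict and a small $c>0$. We have $A\mathbf f=A\mathbf u$ by (A2), the $Du_j$
are bounded and the $H_j$ are locally uniformly continuous. So in both cases
\begin{equation}\label{backward}
-\partial_tf_j+H_j(x,Df_j)+(A\mathbf f)_j\le\beta
\qquad\hbox{for all $j$, all $t\ge0$, a.e.\ $x$.}
\end{equation}
Mollifying in $x$, we get $C^1$ functions $\mathbf f^n$ converging uniformly to
$\mathbf f$. By Jensen's inequality and the same uniform continuity, they
satisfy \eqref{backward} everywhere with $\beta+\eta_n$ in place of $\beta$,
where $\eta_n\to0$. Fenchel's inequality then gives
\[
-\big(\partial_tf^n_j+Df^n_j\cdot\xi-(A\mathbf f^n)_j\big)
\le L_j(x,-\xi)+\beta+\eta_n\qquad\hbox{for all }\xi\in\R^N .
\]
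We insert this in Dynkin's formula (Lemma \ref{dynkin}) and let $n\to\infty$.
Since $\tau$ is bounded, we obtain
\[
f_i(0,x)\le\E_i\big[\Act(x,\tau,\Xi)+f_{\omega(\tau)}(\tau,y)\big]
\qquad\hbox{for }\Xi\in\K(\tau,y-x).
\]
With $c=0$ this is the first assertion. The second follows by taking $x=y$,
because $f_i(0,y)=b_i+c$ and $f_j(\tau,y)\le b_j+c\,e^{-t}$ when $\tau\ge t$.
\end{proof}

Taking $\tau=0$ in the definition of $V$, we deduce that $V(0,y)=\mathbf b$.
The second estimate shows that on the Aubry set this value does not increase.

\begin{proposition}\label{upper}
If $y\in\A$, then $V(\eps,y)=\mathbf b$ for every $\eps>0$.
\end{proposition}

We first derive the differential inequality satisfied by $V$.

\begin{lemma}\label{evolution}
The function $V$ is locally Lipschitz in $[0,+\infty)\times\T^N$, and
\begin{equation}\label{forward}
\partial_tV_i+H_i(x,DV_i)+(AV)_i\le\beta\qquad\hbox{a.e., for all $i$.}
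\end{equation}
\end{lemma}

\begin{proof}
For $T\ge1$, $V$ is bounded on $[0,T]\times\T^N$. The lower bound is
Proposition \ref{lower}, and for the upper bound we run along a shortest
segment from $x$ to $y$ at constant speed in time $T$.

Fix $h>0$ and $q\in\R^N$. For each index $j$ take $\tau_j\ge t$ and a control
$\Xi_j$ leading from $x-hq$ to $y$ at time $\tau_j$. Writing
$\omega'=\omega(\cdot+h)$, set
\[
\tau(\omega)=h+\tau_{\omega(h)}(\omega'),\qquad
\Xi(\omega)(s)=\begin{cases}-q&\hbox{if }s<h,\\
\Xi_{\omega(h)}(\omega')(s-h)&\hbox{if }s\ge h.\end{cases}
\]
The map $\omega\mapsto\omega'$ pulls $\F_s$ back into $\F_{s+h}$, so $\tau$ is
a stopping time and $\Xi$ is a control. Conditionally on $\omega(h)=j$, the
path $\omega'$ has law $\PP_j$. Hence $\tau\ge t+h$ and $\Xi\in\K(\tau,y-x)$,
and minimizing over the pairs $(\tau_j,\Xi_j)$ gives
\begin{equation}\label{dpp}
V_i(t+h,x)\le\E_i\int_0^h\big(L_{\omega(s)}(x-sq,q)+\beta\big)\,ds
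+\big(e^{-hA}V(t,x-hq)\big)_i .
\end{equation}
For $t$ in a bounded interval, $h\le1$ and $|q|\le1$, it follows that
\[
V_i(t,x)\le V_i(t+h,x)\le V_i(t,x-hq)+Ch
\]
for some constant $C$. This is Lipschitz continuity in $x$ and, with $q=0$, in
$t$. At a point where $V_i$ is differentiable, we expand \eqref{dpp} to first
order in $h$ and find
\[
\partial_tV_i+q\cdot DV_i\le L_i(x,q)+\beta-(AV)_i .
\]
Maximizing $q\cdot DV_i-L_i(x,q)$ over $q$ gives \eqref{forward}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Consider the Lipschitz function
\[
\mathbf w(x)=\frac1\eps\int_0^\eps V(t,x)\,dt .
\]
We average \eqref{forward} over $t\in[0,\eps]$. By Fubini's theorem and
Jensen's inequality,
\[
H_i(x,Dw_i)+(A\mathbf w)_i\le\beta-\frac{V_i(\eps,x)-V_i(0,x)}\eps
\qquad\hbox{for all $i$, a.e.\ $x$.}
\]
The last fraction is nonnegative, so $\mathbf w$ is a critical subsolution. It
is also continuous in $x$. If it were positive at $y$ for some $i$, then $w_i$
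would be locally strict at $y$, which Lemma \ref{one} excludes. Hence
$V(\eps,y)=V(0,y)=\mathbf b$.
\end{proof}

\section{Dynamical characterization of the Aubry set}\label{results}

The first result is the corrected form of \cite[Theorem 5.3]{ISZ}.

\begin{theorem}\label{main1}
Let $\eps>0$ and $y\in\T^N$. For $\mathbf b\in\R^m$ set
\[
\mu_i(\mathbf b)=\inf\,\E_i\big[\Act(y,\tau,\Xi)-b_i+b_{\omega(\tau)}\big],
\]
where $\tau$ ranges over the bounded stopping times with $\tau\ge\eps$ and
$\Xi$ over the $\tau$--cycles. The following are equivalent:
\begin{itemize}
\item[(i)] $y\in\A$;
\item[(ii)] $\mu_i(\mathbf b)=0$ for every $i$ and every
$\mathbf b\in F_\beta(y)$;
\item[(iii)] for some $i$, $\mu_i(\mathbf b)=0$ for every
$\mathbf b\in F_\beta(y)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\mathbf b\in F_\beta(y)$ we have $\mu_i(\mathbf b)=V_i(\eps,y)-b_i\ge0$.
So (i) implies (ii) by Proposition \ref{upper}, and (ii) clearly implies (iii).
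If $y\notin\A$, Proposition \ref{criterion} provides a critical subsolution
$\mathbf u$ locally strict at $y$. By Proposition \ref{lower},
$\mu_i(\mathbf u(y))>0$ for every $i$, so (iii) fails.
\end{proof}

The second result is the corrected form of \cite[Theorem 5.4]{ISZ}. Its
statement does not involve $F_\beta(y)$.

\begin{theorem}\label{main2}
Let $\eps>0$, $y\in\T^N$ and
\[
\mu=\inf\,\E_{\mathbf a}\,\Act(y,\tau,\Xi),
\]
where $\tau$ ranges over the bounded stopping times with $\tau\ge\eps$, $\Xi$
over the $\tau$--cycles and $\mathbf a$ over the characteristic vectors of
$\tau$. Then $y\in\A$ if and only if $\mu=0$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{sandwich}
\min_i\mu_i(\mathbf b)\le\mu\le\max_i\mu_i(\mathbf b)
\qquad\hbox{for every }\mathbf b\in F_\beta(y).
\end{equation}
If $\mathbf a$ is a characteristic vector of $\tau$, then
$\E_{\mathbf a}b_{\omega(\tau)}=\mathbf a\cdot\mathbf b$, so
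\[
\E_{\mathbf a}\,\Act(y,\tau,\Xi)
=\sum_ia_i\,\E_i\big[\Act(y,\tau,\Xi)-b_i+b_{\omega(\tau)}\big].
\]
This gives the first inequality. For the second, choose $(\tau_i,\Xi_i)$ almost
optimal for $\mu_i(\mathbf b)$, and let $(\tau,\Xi)$ equal $(\tau_i,\Xi_i)$ on
$\{\omega(0)=i\}\in\F_0$. Then $\tau\ge\eps$ is a stopping time and $\Xi$ is a
$\tau$--cycle, and we apply the same identity with any characteristic vector of
$\tau$.

By the previous proof, all the $\mu_i(\mathbf b)$ vanish if $y\in\A$, and all
are positive for a suitable $\mathbf b\in F_\beta(y)$ if $y\notin\A$. The
theorem follows from \eqref{sandwich}.
\end{proof}

We close by recording what holds for the relation $\gg$. Only here do we use
the rigidity theorem \cite[Theorem 5.1]{DZ}: at a point of $\A$, the values of
any two critical subsolutions differ by a multiple of $\mathbf 1$.

\begin{corollary}\label{original}
\leavevmode
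\begin{itemize}
\item[(a)] Theorems \ref{main1} and \ref{main2} remain true if the stopping
times $\tau\ge\eps$ must also satisfy $\tau\gg\delta$ for some $\delta>0$
depending on $\tau$.
\item[(b)] If the infima are taken over $\tau\gg\eps$, as in \cite{ISZ}, then
(ii), (iii) and $\mu=0$ are equivalent, and each implies $y\in\A$. The converse
is false in general.
\end{itemize}
\end{corollary}

\begin{proof}
Both classes of stopping times are stable under the gluing used in the last
proof, so \eqref{sandwich} holds for them.

(a) Given a $\tau$--cycle, we set it equal to zero from time $\tau$ on and stop
at $\tau+\delta\gg\delta$. As $\delta\to0$, the expected cost tends to the
original one, by the right continuity of $\omega$ and dominated convergence. So
the $\mu_i(\mathbf b)$ are unchanged.

(b) Restricting to $\tau\gg\eps$ can only increase the infima, which are
nonnegative. Hence each of the three conditions implies $y\in\A$.

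Now let $y\in\A$, $\mathbf b\in F_\beta(y)$, and define $\widetilde V$ as $V$
with the extra constraint $\tau\gg\eps$. Large constant times satisfy this
constraint, and the concatenation leading to \eqref{dpp} preserves it. So Lemma
\ref{evolution} holds for $\widetilde V$. Since $\widetilde V$ does not depend
on $t\in[0,\eps]$, the function $\widetilde V(\eps,\cdot)$ is a critical
subsolution. By rigidity, $\mu_i(\mathbf b)=\widetilde V_i(\eps,y)-b_i$ does
not depend on $i$. It does not depend on $\mathbf b$ either, because
$\mathbf b$ is unique up to multiples of $\mathbf 1$. By \eqref{sandwich} it
equals $\mu$, so the three conditions are equivalent. The last assertion is
Proposition \ref{counter}.
\end{proof}

\appendix
\section{Dynkin's formula}

The following formula is classical. Related differentiation formulas along
random curves are in \cite{DSZ}.

\begin{lemma}\label{dynkin}
Let $\mathbf f:[0,+\infty)\times\T^N\to\R^m$ be $C^1$, let $\tau$ be a bounded
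stopping time, and let $X$ be the trajectory of a control $\Xi$ starting at
$x$. Then
\[
\E_i\,f_{\omega(\tau)}(\tau,X(\tau))-f_i(0,x)
=\E_i\int_0^\tau\big(\partial_tf_{\omega(s)}+Df_{\omega(s)}\cdot\Xi(s)
-(A\mathbf f)_{\omega(s)}\big)\,ds,
\]
where $\mathbf f$ and its derivatives in the integral are evaluated at
$(s,X(s))$.
\end{lemma}

\begin{proof}
Let $\mathbf e_j$ be the $j$--th basis row vector. The Markov property reads
$\E_i[\mathbf e_{\omega(t)}\mid\F_s]=\mathbf e_{\omega(s)}e^{-(t-s)A}$ for
$s\le t$. Hence
$M(t)=\mathbf e_{\omega(t)}+\int_0^t\mathbf e_{\omega(s)}A\,ds$ is a
right--continuous martingale, with integrable variation on bounded intervals.
The column vector $\mathbf g(t)=\mathbf f(t,X(t))$ is adapted, and it is
bounded and Lipschitz on bounded intervals. Integrating by parts along each
path,
\[
\mathbf e_{\omega(t)}\,\mathbf g(t)-\mathbf e_{\omega(0)}\,\mathbf g(0)
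=\int_0^t\mathbf e_{\omega(s)}\big(\mathbf g'(s)-A\mathbf g(s)\big)\,ds
+\int_0^t dM(s)\,\mathbf g(s).
\]
The last term is a martingale vanishing at $t=0$, since $\mathbf g$ is bounded,
continuous and adapted. By optional stopping it has zero mean at $t=\tau$.
\end{proof}

\end{document}
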